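\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NN}{\mathbb N_0}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\HH}{\widetilde H}
\newcommand{\eps}{\varepsilon}

\title{Colorful matchings with many colors and with arbitrary color classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boyadzhiyska, Christoph, and Szab\'o proved that three perfect matchings of a bipartite graph on $2n$ vertices contain a matching with any prescribed color-multiplicities summing to $n-1$. We extend their theorem in two directions. First, $k\ge3$ matchings of size $n$ contain a matching with any prescribed multiplicities summing to $n-k+2$. The matchings need not be perfect, and for $k\ge4$ the graph need not be bipartite; in this generality the bound is best possible for $k=4$. Second, for three colors the color classes need not be matchings at all. In every three-edge-colored matching covered graph, if the color weights $b_1,b_2,b_3$ of a convex combination of perfect matchings are not all integers, then some matching has exactly $\lfloor b_i\rfloor$ edges of color $i$ for each $i$. The analogous statement for four colors is false.
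\end{abstract}

\maketitle

\section{Introduction}

The Ryser-Brualdi-Stein Conjecture asks for a matching with $n-1$ edges of distinct colors in every proper $n$-edge-coloring of $K_{n,n}$. A proof for large $n$ was given by Montgomery~\cite{Mont}. Following work of Arman, R\"odl, and Sales~\cite{ARS}, Anastos, Fabian, M\"uyesser, and Szab\'o~\cite{AFMS} proposed that the number of edges of each color can even be chosen freely. Alon asked the same question independently (see~\cite{AFMS}).

\begin{conjecture}[Multiplicity Ryser-Brualdi-Stein Conjecture~\cite{AFMS}]\label{con:main}
Let $M_1,\dots,M_k$ be disjoint perfect matchings of $K_{n,n}$, and let $a_1,\dots,a_k\in\NN$ have sum $n-1$. Then some matching has exactly $a_i$ edges in $M_i$ for each $i$.
\end{conjecture}

For three perfect matchings of an arbitrary graph, it was shown in~\cite{AFMS} that all multiplicities with sum $n-2$ can be realized, and that disjoint copies of $K_4$ rule out $n-1$. Boyadzhiyska, Christoph, and Szab\'o~\cite{BCS} then proved Conjecture~\ref{con:main} for $k=3$ by an intricate analysis of alternating paths. They posed the case $k=4$ as an open problem, and also asked for the least $f(k)$ such that the conjecture holds with $n-f(k)$ in place of $n-1$. A bound linear in $k$ for the case of equal multiplicities is mentioned without proof in~\cite[Remark~1]{AFMS}.

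A parallel line of research concerns colorings that need not be proper. Yuster~\cite{Yus} showed that with two colors one can hit a prescribed number of red edges at the price of one edge in the size of the matching. For three colors, Aprile and Di~Summa~\cite{ADS}, building on work of Grandoni and Zenklusen~\cite{GZ}, round an optimal point of the matching polytope so that the number of red edges is preserved, at most one blue edge is lost, and the size is at least the integer part of the optimum minus three. Aharoni, Alon, Berger, Chudnovsky, Kotlar, Loebl, and Ziv~\cite{fair} proved that every partition of $E(K_{n,n})$ into three sets is represented almost proportionally by a perfect matching.

In this paper we generalize the theorem of~\cite{BCS} both to more colors and to arbitrary color classes. The two results come from one topological lemma about forests.

\subsection{Main results}
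We allow parallel edges, so there is no loss in assuming that given matchings are disjoint. In a graph whose edges are colored with $1,\dots,k$, the \emph{color vector} $c(M)\in\NN^k$ of a matching $M$ lists its numbers of edges of each color. We call $M$ an \emph{$a$-matching} if $c(M)=a$.

\begin{theorem}\label{thm:many}
Let $k\ge3$, and let $G$ be the union of disjoint matchings $M_1,\dots,M_k$ of size $n$, where $M_i$ has color $i$. If $k=3$, assume that $G$ is bipartite or connected. Then $G$ contains an $a$-matching for every $a\in\NN^k$ with $a_1+\dots+a_k=n-k+2$.
\end{theorem}

For $k=3$ this contains the theorem of~\cite{BCS}, and in general it gives $f(k)\le k-2$. For $k=4$ it shows that the bound $n-2$ of~\cite{AFMS} survives the addition of a fourth color. This is best possible, by the $K_4$ example with $a_4=0$. The case $k=4$ also shows that $n$ matchings of size $n+2$ in any graph have a rainbow matching of size $n$ whenever at most four of them are distinct; the question without this restriction is raised in~\cite{ABCHS}. We do not settle Conjecture~\ref{con:main} for any $k\ge4$. For $k=4$ we are one edge short.

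A graph is \emph{matching covered} if it is connected and each of its edges lies in a perfect matching. We write $\e_1,\dots,\e_k$ for the unit vectors of $\R^k$, and take integer parts of vectors coordinatewise.

\begin{theorem}\label{thm:three}
Let $G$ be a matching covered graph whose edges are colored arbitrarily with three colors, and let $b$ be a convex combination of color vectors of perfect matchings of $G$. If $b\notin\Z^3$, then $G$ contains a $\lfloor b\rfloor$-matching. If $b\in\Z^3$, then $G$ contains a $(b-\e_i)$-matching for some $i$.
\end{theorem}

When the three color classes are perfect matchings, the choice $b=a+(\frac13,\frac13,\frac13)$ recovers the connected case of~\cite{BCS}. For another application, let $G$ be a connected $r$-regular graph that is bipartite, or cubic and bridgeless, or complete of even order. The constant vector $1/r$ then lies in the perfect matching polytope~\cite{Edm}. Hence for every partition $E(G)=E_1\cup E_2\cup E_3$, some matching has $\lfloor |E_i|/r\rfloor$ edges in each $E_i$, unless $r$ divides all three sizes. In that case at most one edge is lost in total. We show in Section~\ref{sec:concl} that Theorem~\ref{thm:three} is sharp in several respects.

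\subsection{Terminology and notation}
Graphs are finite and loopless, and two parallel edges form a cycle. We identify a subgraph with its edge set. Thus $V(F)$ is the set of vertices covered by $F$, every component has an edge, and $F-y$ is obtained by deleting the edges at the vertex $y$. The matching number is denoted by $\nu$. For a real vector $p$, we write $|p|$ for the sum of its coordinates. The color of an edge $g$ is $\chi(g)$, and for $x\in\R^{E(G)}$ we set $c(x)=\sum_g x_g\e_{\chi(g)}$. The indicator vector of $M$ is $\one_M$.

We identify a poset with its order complex and use homology with coefficients in $\Z/2\Z$. A space is \emph{$j$-acyclic} if it is nonempty and its reduced homology $\HH_i$ vanishes for all $i\le j$. Recall that a poset with a least or greatest element is contractible, and that pointwise comparable order-preserving maps are homotopic. See~\cite{Bj} for these facts and for carrier arguments.

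\subsection{Organization of the paper}
Section~\ref{sec:main} states three lemmas, which we call the Forest Lemma, the Realization Lemma, and the Cycle Lemma, and derives both theorems from them. The last two are proved in Section~\ref{sec:real}, and the first in Section~\ref{sec:forest}. Section~\ref{sec:concl} contains examples and open problems.

\section{Proof of main results}\label{sec:main}

For an integer $m$, let $\F_m(G)$ be the set of forests $F\subseteq G$ with $\nu(F)\ge m$, ordered by inclusion. Our main ingredient says that each edge we are willing to give up buys one dimension of acyclicity, and that having few components buys one more.

\begin{lemma}[Forest Lemma]\label{lem:forest}
Let $G$ be a graph, and let $m$ and $f\ge1$ be integers.
\begin{enumerate}[label=(\roman*)]
\item If $\nu(G)\ge m+f$, then $\F_m(G)$ is $(f-1)$-acyclic.
\item If $\nu(G)=m+f$, every edge lies in a maximum matching, and $G$ has at most $f$ components, then $\F_m(G)$ is $f$-acyclic.
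\end{enumerate}
\end{lemma}

To bring in the colors, let $Y_m(G)$ be the space of nonnegative $x\in\R^{E(G)}$ with $|x|\ge m$ such that every component of the support of $x$ has total weight at most $1$. For $H\subseteq G$ we regard $Y_m(H)$ as a subspace of $Y_m(G)$.

\begin{lemma}[Realization Lemma]\label{lem:real}
Let $G$ be a graph colored with $k$ colors.
\begin{enumerate}[label=(\roman*)]
\item If $x\in Y_m(G)$ and $c(x)\ge a$ coordinatewise, where $a\in\NN^k$, then $G$ has an $a$-matching.
\item For every $F\in\F_m(G)$, the space $Y_m(F)$ is contractible.
\item There is a continuous map $\Theta:\F_m(G)\to Y_m(G)$ that sends $\F_m(H)$ into $Y_m(H)$ for every $H\subseteq G$, and sends every matching $M\in\F_m(G)$ to $\one_M$.
\end{enumerate}
\end{lemma}

As in~\cite{BCS}, we dispose of a small component by finding a maximum matching in it that stays within the color budget. We use the following theorems in place of the Reduction Lemma of~\cite{BCS}. The matchings in them may be repeated.

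\begin{theorem}[Drisko~\cite{Dri}, Aharoni and Berger~\cite{AB}; Aharoni, Berger, Chudnovsky, Howard, and Seymour~\cite{ABCHS}]\label{thm:drisko}
Any $2r-1$ matchings of size $r$ in a bipartite graph, and any $3r-2$ matchings of size $r$ in an arbitrary graph, have a rainbow matching of size $r$.
\end{theorem}

The second half of the next proof is a carrier argument of the kind familiar from the topological Hall theorem of Aharoni and Haxell~\cite{AH}.

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Put $f=k-2$ and $m=n-f=|a|$. We may assume $m\ge1$, and we use induction on the number of components.

Suppose first that $\nu(G)=n$ and that $G$ has more than $f$ components. Let $C$ be a component with the smallest matching number $r$. Each $M_i$ is a maximum matching, so it has exactly $r$ edges in $C$. Moreover $n\ge(f+1)r$, that is, $m\ge r+f(r-1)$. This is at least $3r-2$ if $k\ge4$. If $k=3$, it equals $2r-1$, and $G$ is bipartite because it is disconnected. Apply Theorem~\ref{thm:drisko} to the family in which $M_i\cap C$ appears $a_i$ times. We get an $a'$-matching of $C$ with $a'\le a$ and $|a'|=r$. By induction, $G\setminus C$ has an $(a-a')$-matching, and we are done.

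In all other cases $\F_m(G)$ is $f$-acyclic. This follows from Lemma~\ref{lem:forest}(i) if $\nu(G)>n$, and from Lemma~\ref{lem:forest}(ii) otherwise. For nonempty $S\subseteq[k]$, let $G_S=\bigcup_{i\in S}M_i$. Each $\F_m(G_S)$ is $(f-1)$-acyclic by Lemma~\ref{lem:forest}(i). Hence, by induction on $|S|$, we can choose an $(|S|-1)$-chain $z_S$ in $\F_m(G_S)$ such that $z_{\{i\}}$ is a point and
\[
\partial z_S=\sum_{i\in S}z_{S\setminus\{i\}}\qquad\text{for }|S|\ge2.
\]
Indeed, the right-hand side is a cycle of dimension $|S|-2$. This dimension is at most $f-1$ for $S\ne[k]$, and equals $f$ for $S=[k]$.

Suppose that there is no $a$-matching. Let $\Delta$ be the simplex spanned by $\e_1,\dots,\e_k$, with faces $\Delta_S$. For $x\in Y_m(G)$, the vector $c(x)-a$ has nonnegative sum, and it has a negative coordinate by Lemma~\ref{lem:real}(i). Its positive part $(c(x)-a)^+$ is therefore nonzero and has a zero coordinate. So
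\[
\psi(x)=\frac{(c(x)-a)^+}{|(c(x)-a)^+|}
\]
defines a continuous map $Y_m(G)\to\partial\Delta$. It sends $Y_m(G_S)$ into $\Delta_S$.

The assignment $\Delta_S\mapsto(\psi\Theta)_*z_S$, for $S\neq[k]$, is thus an augmentation-preserving chain map from the simplicial chains of $\partial\Delta$ to its singular chains, and it is carried by the faces. By the acyclic carrier theorem it induces the identity on homology. However, it sends the fundamental cycle of the sphere $\partial\Delta$ to the boundary of $(\psi\Theta)_*z_{[k]}$, which is a chain in $\partial\Delta$. This is a contradiction.
\end{proof}

For an arbitrary coloring, the faces $G_S$ are no longer available. Instead we walk around the polygon of color vectors. Call two perfect matchings \emph{adjacent} if their symmetric difference is a single cycle. A \emph{forest walk} is a polygonal path in $Y_{n-1}(G)$ in which each segment runs from $\one_Q$ to $\one_{Q'}$, for matchings $Q,Q'$ whose union is a forest.

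\begin{lemma}[Cycle Lemma]\label{lem:cycle}
Let $G$ be a three-edge-colored graph on $2n$ vertices that has no $a$-matching, where $a\in\NN^3$ and $|a|=n-1$. Let $b=a+\eps$, where $\eps\in(0,1)^3$ and $|\eps|=1$. Let
\[
\rho(p)=p+(n-|p|)\eps\qquad\text{and}\qquad W=\{p\in\R^3:|p|=n\}\setminus\{b\}.
\]
Then $\rho c$ maps $Y_{n-1}(G)$ into $W$. If $N$ and $N'$ are adjacent perfect matchings, then the segment from $c(N)$ to $c(N')$ lies in $W$. Moreover, it is homotopic in $W$, with fixed ends, to the image under $\rho c$ of a forest walk from $\one_N$ to $\one_{N'}$.
\end{lemma}

The following result is needed only in a boundary case where some $b_i$ is an integer.

\begin{theorem}[Aprile and Di Summa~{\cite[Section~2]{ADS}}]\label{thm:ads}
Let $C$ be a three-edge-colored cycle of length $2r$ with at least one edge of color $1$. Let $p$ be an integer point on the segment between the color vectors of its two perfect matchings. Then $C$ has a matching of size at least $r-1$ with exactly $p_2$ edges of color $2$ and $p_3$ edges of color $3$.
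\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $G$ have $2n$ vertices. Let $\Pi$ be the convex hull of the color vectors of its perfect matchings, which lies in the plane $|p|=n$. By a \emph{side} of $\Pi$ we mean a one-dimensional face, possibly $\Pi$ itself.

Let $c(N)$ and $c(N')$ be the ends of a side. Switching the cycles of $N\triangle N'$ one at a time leads from $N$ to $N'$ through adjacent perfect matchings, and their color vectors all lie on that side. Indeed, take a linear function that is maximized over $\Pi$ exactly on the side. No single cycle increases it, and the changes sum to zero. In particular, every side is covered by segments between color vectors of adjacent perfect matchings.

Assume first that $b\notin\Z^3$, and put $a=\lfloor b\rfloor$. Then $|a|\in\{n-1,n-2\}$.

\smallskip
\noindent\underline{Case 1}: $|a|=n-1$ and no $b_i$ is an integer. Suppose that there is no $a$-matching, and apply Lemma~\ref{lem:cycle}. It shows that $b$ lies on no side of $\Pi$, so $\Pi$ is a polygon with $b$ in its interior. Going along the sides, we obtain a closed sequence of adjacent perfect matchings whose color vectors trace a loop winding once around $b$. By Lemma~\ref{lem:cycle}, there is a closed forest walk $\omega$ such that $\rho c(\omega)$ also winds once around $b$.

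Consider a segment of $\omega$ from $\one_Q$ to $\one_{Q'}$. It lies in the contractible space $Y_{n-1}(Q\cup Q')$, so it is homotopic to the image under $\Theta$ of the path $Q,\,Q\cup Q',\,Q'$. Thus $\omega$ is homotopic to the image of a loop in $\F_{n-1}(G)$. That loop is null-homologous by Lemma~\ref{lem:forest}(ii) with $f=1$. Hence the winding number of $\rho c(\omega)$ is even, a contradiction.

\smallskip
\noindent\underline{Case 2}: $|a|=n-2$. Then $b$ is interior to the triangle $T$ with corners $a+\e_i+\e_j$, $i\ne j$. If a corner is the color vector of a perfect matching, we delete two edges from that matching. Otherwise all vertices of $\Pi$ lie outside $T$.

We claim that $\Pi$ contains a point $b'$ just beyond the relative interior of a side of $T$. This is clear unless every segment from $b$ to a vertex of $\Pi$ leaves $T$ through a corner. In that event all three corners occur, since $b$ is a convex combination of the vertices. So $T\subseteq\Pi$, and we can move slightly from the midpoint of a suitable side of $T$ towards a vertex of $\Pi$. This proves the claim. The point $b'$ has no integer coordinate, and $\lfloor b'\rfloor=a+\e_i$ for some $i$. Apply Case~1 to $b'$ and delete an edge of color $i$.

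\smallskip
\noindent\underline{Case 3}: $|a|=n-1$ and one coordinate of $b$, say $b_3$, is an integer. If some point of $\Pi$ has third coordinate greater than $a_3$, we move $b$ slightly towards it and apply Case~1. Otherwise $b$ lies on a side of $\Pi$ contained in the line $p_3=a_3$. So it lies between $c(N)$ and $c(N')$ for adjacent $N,N'$ on this line. This segment has integer ends, so it contains $a+\e_1$, and the cycle $N\triangle N'$ has an edge of color $1$. Apply Theorem~\ref{thm:ads} to this cycle (for a cycle of length two it is trivial) and add $N\cap N'$. We obtain a matching of size at least $n-1$ with $a_2$ edges of color $2$ and $a_3$ edges of color $3$. It contains an $a$-matching.

\smallskip
Finally, let $b\in\Z^3$. If $b$ is a vertex of $\Pi$, delete an edge from a perfect matching with color vector $b$. Otherwise $b\pm d\in\Pi$ for some small $d\ne0$ with $|d|=0$. After changing the sign if necessary, $d$ has exactly one negative coordinate $d_i$. Then $\lfloor b+d\rfloor=b-\e_i$, and the first part applies to $b+d$.
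\end{proof}

\section{Realization Lemma and Cycle Lemma}\label{sec:real}

\begin{proof}[Proof of Lemma~\ref{lem:real}]
(i) For $S\subseteq[k]$, the components of the support of $x$ that contain a color from $S$ have total weight at least $\sum_{i\in S}a_i$. So there are at least that many of them. By Hall's theorem we can assign to each color $i$ a set of $a_i$ components containing that color, with no component used twice. Take an edge of the assigned color from each.

(ii) We use induction on $|F|$. If $F$ is empty, then $m\le0$ and the space is a point. Otherwise let $g=vy$ be an edge with $v$ a leaf. Move the weight of all other edges at $y$ linearly onto $g$. This preserves $|x|$ and creates no component of weight more than $1$. Now no other edge at $y$ has positive weight, so we can raise $x_g$ linearly to $1$. These two steps retract $Y_m(F)$ by a deformation onto a copy of $Y_{m-1}(F-y)$, and $\nu(F-y)\ge m-1$.

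(iii) Send each $F\in\F_m(G)$ to the indicator vector of a maximum matching of $F$. Extend over the simplices in order of dimension, mapping a chain with largest element $F$ into $Y_m(F)$. This is possible by (ii).
\end{proof}

The Cycle Lemma is a homotopy version of a chord theorem for periodic plane curves. Such theorems were applied to alternating cycles in~\cite{GZ} and~\cite{ADS}; see also Stromquist and Woodall~\cite{SW}. We project along $\eps$ so that a chord hitting the target gives exactly the desired matching.

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
Note that $\rho(p)=b$ if and only if $p=a+\lambda\eps$, where $\lambda=|p|-(n-1)$. For $x\in Y_{n-1}(G)$ and $p=c(x)$ we have $\lambda\ge0$, so the first assertion follows from Lemma~\ref{lem:real}(i).

Next, let $Q$ be a matching of size $n-1$. We claim that
\begin{equation}\label{eq:lattice}
\rho\bigl(c(Q)+\alpha\e_i+\beta\e_j\bigr)\ne b\qquad\text{for all }i,j\in[3]\text{ and }\alpha,\beta\in[0,1].
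\end{equation}
Otherwise $c(Q)-a=\lambda\eps-\alpha\e_i-\beta\e_j$ with $\lambda=\alpha+\beta$. This is an integer vector with sum zero, and $\lambda>0$ because $c(Q)\ne a$. Every coordinate outside $\{i,j\}$ is then a positive integer. If $i\ne j$, the other two coordinates exceed $-1$, so the sum is positive. If $i=j$, we have two positive integers with sum $\lambda(1-\eps_i)<2$. Both are impossible.

Let $g_1,\dots,g_{2r}$ be the edges of the cycle $N\triangle N'$ in order, with indices modulo $2r$ and with the odd edges in $N$. Define $\gamma:\R\to\R^3$ to be linear between consecutive integers, with $\gamma(0)=0$ and $\gamma(j)-\gamma(j-1)=(-1)^j\e_{\chi(g_j)}$. For $s\le t\le s+2r$, put
\[
q(s,t)=c(N)+\gamma(t)-\gamma(s).
\]
Then $q(s,s)=c(N)$ and $q(s,s+2r)=c(N')$. If $s$ is an even integer and $t$ is an odd integer, then $q(s,t)$ is the color vector of the matching $N\triangle\{g_{s+1},\dots,g_t\}$, which has size $n-1$.

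We show that every $q(s,t)$ has the form considered in~\eqref{eq:lattice}. Choose an even $s'$ within distance $1$ of $s$, and an odd $t'$ within distance $1$ of $t$. By the choice of signs in $\gamma$,
\[
\gamma(t)-\gamma(s)=\gamma(t')-\gamma(s')+\alpha\e_i+\beta\e_j
\]
for some $i,j$ and some $\alpha,\beta\in[0,1]$. This suffices if $0<t'-s'<2r$. If $t'-s'=-1$, then $s,t\in[t',s']$, so $q(s,t)=c(N)+\alpha\e_i$ for some $i$ and some $\alpha\in[0,1]$. This also has the required form, with $Q$ equal to $N$ minus an edge. The remaining case $t'-s'=2r+1$ is the same with $N'$ in place of $N$.

Thus the paths $\pi_s(t)=\rho(q(s,s+t))$, $0\le t\le2r$, all run from $c(N)$ to $c(N')$ in $W$. Varying $s$ shows that they are homotopic in $W$ with fixed ends.

Let $\ell$ be a nonzero linear function on $\R^3$ that vanishes on $\eps$ and on $c(N')-c(N)$. Then $\ell\rho=\ell$, and $\ell\gamma$ is periodic. If $s$ minimizes $\ell\gamma$, then $\pi_s$ stays in the half-plane $\ell\ge\ell(c(N))$. If $s$ maximizes $\ell\gamma$, then $\pi_s$ stays in the opposite closed half-plane. If $b$ were on the segment from $c(N)$ to $c(N')$, these two paths would form a loop winding once around $b$, although they are homotopic. So the segment lies in $W$. At least one of the two half-planes does not have $b$ in its interior, and its intersection with $W$ is simply connected. Hence every $\pi_s$ is homotopic to the segment.

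Finally, let $Q_t=N\triangle\{g_1,\dots,g_t\}$ for odd $t$. The sequence $N,Q_1,Q_3,\dots,Q_{2r-1},N'$ defines a forest walk, since each step deletes an edge, adds an edge, or replaces an edge by a neighboring one. Its image differs from $\pi_0$ only by the projections of the triangles with corners
\[
c(Q_t),\qquad c(Q_t)+\e_i,\qquad c(Q_t)+\e_i-\e_j=c(Q_{t+2}),
\]
where $i=\chi(g_{t+1})$ and $j=\chi(g_{t+2})$. Suppose that such a triangle contains $a+\lambda\eps$. Then $0\le\lambda\le1$, and the coordinates outside $\{i,j\}$ are integers, so $\lambda=0$. This forces $a=c(Q_t)$ or $a=c(Q_{t+2})$, which is excluded. So the projected triangles lie in $W$, and the proof is complete.
\end{proof}

\section{Forest Lemma}\label{sec:forest}

If $m\le0$, then $\F_m(G)$ has the least element $\emptyset$ and is contractible. We may therefore concentrate on $m\ge1$. The plan is to cover most of $\F_m(G)$ by the posets of smaller graphs, and then to identify the low-dimensional cells that remain.

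\subsection{Auxiliary results}

\begin{observation}\label{obs:MV}
Let $f\ge1$, and let $X_1,\dots,X_r$ be down-sets in a poset such that every intersection of one or more of them is $(f-1)$-acyclic. Then their union is $(f-1)$-acyclic, and its group $\HH_f$ is spanned by the images of the groups $\HH_f(X_i)$.
\end{observation}

\begin{proof}
Use induction on $r$ and the Mayer--Vietoris sequence for $X_1\cup\dots\cup X_{r-1}$ and $X_r$. Their intersection is the union of the sets $X_i\cap X_r$, so it is $(f-1)$-acyclic by induction.
\end{proof}

\begin{observation}\label{obs:leaf}
If $g=vy$ is the only edge of $G$ at $v$, then $F\mapsto F+g$ is a homotopy equivalence from $\F_{m-1}(G-y)$ to $\F_m(G)$.
\end{observation}

\begin{proof}
For $F\in\F_m(G)$ we have $F\subseteq F+g\supseteq(F-y)+g$, and all three forests lie in $\F_m(G)$. So $F\mapsto F-y$ is a homotopy inverse.
\end{proof}

For $F\in\F_m(G)$, write $L(F)=\F_m(F)\setminus\{F\}$ for the set of elements below $F$.

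\begin{lemma}\label{lem:link}
Let $m\ge1$ and $F\in\F_m(G)$, and put $h=|V(F)|/2-m$. Then $\HH_{j-1}(L(F))=0$ for all integers $j<h$. If $F$ is not a matching, this holds for all $j\le h$.
\end{lemma}

\begin{proof}
If $F$ is a matching, taking complements identifies $L(F)$ with the $(h-1)$-skeleton of the simplex on $F$, and the claim follows.

Otherwise we use induction on $|F|$. Choose an edge $g=vy$ such that $v$ is a leaf and $y$ is not. The poset $L'=L(F)\setminus\{F-g\}$ is contractible, as witnessed by the maps
\[
F'\ \subseteq\ F'+g\ \supseteq\ (F'-y)+g\ \subseteq\ (F-y)+g.
\]
If $\nu(F-g)<m$, then $L(F)=L'$. If not, $L(F)$ arises from $L'$ by attaching a cone over $L(F-g)$, so $\HH_{j-1}(L(F))\cong\HH_{j-2}(L(F-g))$. The forest $F-g$ has parameter $h-\frac12$. By induction, the last group vanishes for $j\le h$.
\end{proof}

Now let $m,f\ge1$, and let $N$ be a matching of size $m+f$ in $G$. For $u\in V(N)$, let $G_u$ be obtained from $G$ by deleting all edges at $u$ except the one in $N$. Put
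\[
\B(G,N)=\bigcup_{u\in V(N)}\F_m(G_u).
\]
This down-set contains every member of $\F_m(G)$ that leaves a vertex of $V(N)$ uncovered.

Call a matching $N'$ \emph{opposite} to $N$ if $V(N')=V(N)$ and $N'\cap N=\emptyset$. For such an $N'$ and a set $D\subseteq N'$ of size $f+1$, the poset
\[
S(N',D)=\{N'\setminus X:\emptyset\ne X\subsetneq D\}
\]
is an $(f-1)$-sphere in $\B(G,N)$. The cone over it with apex $N'$ defines a class $[N',D]$ in $H_f(\F_m(G),\B(G,N))$. Since the boundary of a boundary is zero,
\begin{equation}\label{eq:relation}
\sum_{g\in D^+}[N',D^+-g]=0\qquad\text{for every }D^+\subseteq N'\text{ of size }f+2.
\end{equation}

\begin{lemma}\label{lem:cells}
The group $H_j(\F_m(G),\B(G,N))$ vanishes for $j<f$. For $j=f$ it is spanned by the classes $[N',D]$.
\end{lemma}

\begin{proof}
Add the missing forests to $\B(G,N)$ one at a time: first the matchings opposite to $N$, and then the others in order of size. Adding $F$ attaches a cone over $L(F)$, so the relative homology of this step in dimension $j$ is $\HH_{j-1}(L(F))$.

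Each missing forest has an edge outside $N$ at every vertex of $V(N)$. Thus its parameter $h$ is at least $f$, and a missing matching with $h=f$ is opposite to $N$. By Lemma~\ref{lem:link}, no step contributes in a dimension below $f$, and only the opposite matchings $N'$ contribute in dimension $f$. Finally, $L(N')$ is the $(f-1)$-skeleton of a simplex, whose top homology is spanned by the spheres $S(N',D)$.
\end{proof}

The last auxiliary result is where connectivity enters.

\begin{lemma}\label{lem:path}
Suppose that every edge of $G$ lies in a maximum matching. Let $M$ be a maximum matching, and let $C_1,\dots,C_t$ be vertex-disjoint $M$-alternating cycles, with $C_1$ and $C_2$ in the same component of $G$. Then there is an $M$-alternating path $P$ from one of the cycles to another one or to an $M$-unsaturated vertex. Its first and last edges are not in $M$, and its inner vertices lie on none of the cycles.
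\end{lemma}

\begin{proof}
We work in the component containing $C_1$ and $C_2$. Let $X$ be its set of $M$-unsaturated vertices if there are any, and let $X=V(C_1)$ otherwise. Call a vertex \emph{reachable} if it is the last vertex of an $M$-alternating path, possibly of length zero, that meets $X$ exactly in its first vertex. The first edge of such a path is not in $M$, and the matching partner of a reachable vertex is reachable.

Consider an edge outside $M$ with a reachable end. It lies in a maximum matching $M'$, and hence in a component $Z$ of $M\triangle M'$. This component is an alternating cycle or an alternating path with an unsaturated end. If $Z$ meets $X$, then all its vertices are reachable along $Z$. Otherwise $Z$ is a cycle. Follow an alternating path from $X$ until it first meets $Z$. It arrives by an edge outside $M$, so it can be continued around $Z$, and again all vertices of $Z$ are reachable.

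It follows that the whole component is reachable. Follow an alternating path from $X$ to $C_2$, and stop at its first vertex outside $X$ that lies on one of the cycles.
\end{proof}

\subsection{Proof of the Forest Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:forest}(i)]
We use induction on the number of edges. Let $m\ge1$, and let $N$ be a matching of size $m+f$. If some vertex of $V(N)$ has degree one, apply Observation~\ref{obs:leaf} and induction. Otherwise every intersection of the posets $\F_m(G_u)$ is the poset of a proper subgraph containing $N$. So $\B(G,N)$ is $(f-1)$-acyclic by induction and Observation~\ref{obs:MV}. By Lemma~\ref{lem:cells}, so is $\F_m(G)$.
\end{proof}

Having proved (i), we may apply Observation~\ref{obs:MV} to the posets $\F_m(G_u)$ for any graph $G$, any matching $N$ of size $m+f$, and any nonempty set of vertices $u\in V(N)$.

\begin{proof}[Proof of Lemma~\ref{lem:forest}(ii)]
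By (i), it remains to show that $\HH_f(\F_m(G))=0$. Suppose not. Call $H\subseteq G$ \emph{essential} if $\nu(H)=m+f$ and the map $\HH_f(\F_m(H))\to\HH_f(\F_m(G))$ is nonzero. Then $G$ is essential. Choose an essential $H$ with the fewest cycles and, subject to this, the fewest edges. Let $M$ be a maximum matching of $H$.

\smallskip
\noindent\underline{Step 1}: Removing single edges. Suppose that $vy\in M$ and $v$ has degree one in $H$. By Observation~\ref{obs:leaf}, deleting the other edges at $y$ leaves an essential graph. So $vy$ is a component of $H$.

Let $K\subseteq M$ be the set of single-edge components of $H$, and put
\[
H^0=H\setminus K,\qquad N=M\setminus K,\qquad m_0=m-|K|.
\]
Every vertex of $V(N)$ has degree at least two in $H^0$. By Observation~\ref{obs:leaf}, the map $F\mapsto F\cup K$ is a homotopy equivalence from $\F_{m_0}(H^0)$ to $\F_m(H)$. In particular $m_0\ge1$. From now on we abbreviate $\F_{m_0}$ to $\F$, and define $\B$ with $m_0$ in place of $m$.

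\smallskip
\noindent\underline{Step 2}: The graph $H^0$ consists of at most $f+1$ disjoint cycles. By minimality, no graph $H^0_u\cup K$ with $u\in V(N)$ is essential. By Observation~\ref{obs:MV}, all of $\HH_f(\B(H^0,N))$ therefore maps to zero in $\HH_f(\F_m(G))$.

Consider a class $[N',D]$ for $H^0$. The graph $N\cup N'$ is a union of disjoint cycles. Let $H'$ consist of $N'$ and those cycles that contain an edge of $D$. Then $H'$ has a matching of size $m_0+f$ that agrees with $N$ on these cycles. Hence $\bigcup_{u\in V(D)}\F(H'_u)$ is $(f-1)$-acyclic. This union is contained in $\B(H^0,N)$, and it contains the sphere $S(N',D)$, which therefore bounds in it. Adding a bounding chain to the cone with apex $N'$ gives an $f$-cycle in $\F(H')$ whose relative class is $[N',D]$.

By Lemma~\ref{lem:cells} and the exact sequence of the pair, $\HH_f(\F(H^0))$ is spanned by such cycles and the image of $\HH_f(\B(H^0,N))$. So one of the graphs $H'\cup K$ is essential, and $H^0=H'$ by minimality. As $H^0$ has no single-edge components, we conclude that $H^0=N\cup N'$ consists of $t\le f+1$ disjoint cycles.

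\smallskip
\noindent\underline{Step 3}: Adding a path. If $t\le f$, put $J=H^0$. If $t=f+1$, two of the cycles lie in the same component of $G$. Take the path $P$ given by Lemma~\ref{lem:path}, and put $J=H^0+z$, where $z$ is a new edge joining the ends of $P$. Note that $z$ is a bridge of $J$, and that the inner vertices of $P$ are matched by edges of $K\cap P$. For $F\subseteq J$, define
\[
\Phi(F)=\begin{cases}F\cup K&\text{if }z\notin F,\\ (F-z)\cup P\cup K&\text{if }z\in F.\end{cases}
\]
This operation preserves inclusion and the number of cycles. Also $\nu(\Phi(F))\ge\nu(F)+|K|$, because in a matching we can exchange $z$ and $P\cap K$ for $P\setminus K$. So $\Phi$ maps $\F(J)$ to $\F_m(G)$, and it extends the map $F\mapsto F\cup K$ on $\F(H^0)$. In particular, it is nonzero on $\HH_f$.

For $u\in V(N)$, the graph $\Phi(J_u)$ contains $M$ and has only $t-1$ cycles, so it is not essential. Hence $\Phi$ kills $\HH_f(\B(J,N))$. We will reach a contradiction by showing that
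\[
H_f(\F(J),\B(J,N))=0.
\]
The edge $z$, if present, either joins two even cycles or has an end outside $V(N)$. So $N'$ is the only matching of $J$ opposite to $N$. By Lemma~\ref{lem:cells}, it suffices to show that all classes $[D]:=[N',D]$ vanish.

\smallskip
\noindent\underline{Step 4}: The classes $[D]$ vanish. We use two rules.
\begin{enumerate}[label=(\alph*)]
\item If $J$ has an edge $w\notin N'$ that is not parallel to an edge of $N'$ and meets no edge of $N'\setminus D$, then $[D]=0$.
\item If $g\in D$ and $g'\in N'\setminus D$ are joined by an edge of $J$, then $[D]=[D-g+g']$.
\end{enumerate}
For (a), note that $N'+w$ is a forest and that $(N'\setminus D)+w$ is a matching of size $m_0$. For $F\in S(N',D)$, the forest $F+w$ leaves a vertex of $V(N)$ uncovered, since $w$ covers at most one end of each edge of $N'$. Thus the maps
\[
F\ \subseteq\ F+w\ \supseteq\ (N'\setminus D)+w
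\]
contract $S(N',D)$ inside $\B(J,N)\cap\F(N'+w)$. So $[D]$ is represented by a cycle in the contractible poset $\F(N'+w)$, and $[D]=0$.

For (b), apply~\eqref{eq:relation} to $D^+=D+g'$. Every term other than $[D]$ and $[D-g+g']$ contains both $g$ and $g'$, and so vanishes by (a).

Suppose that two edges of $D$ lie in the same component of $J$. Take a shortest sequence of edges of $N'$ that begins and ends with distinct edges of $D$, and in which consecutive members are joined by an edge of $J$. By (b), we can move the first member along the sequence until it is joined to the last. Then $[D]=0$ by (a).

Otherwise $J$ has at least $f+1$ components. So $t=f+1$, the edge $z$ has an end outside $V(N)$, and each cycle contains exactly one edge of $D$. On the cycle that meets $z$, use (b) to move this edge until it meets $z$. Then $[D]=0$ by (a) with $w=z$. This completes the proof.
\end{proof}

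\section{Concluding remarks}\label{sec:concl}

Theorem~\ref{thm:three} is sharp in three respects. First, the exception for integral $b$ is needed, as shown by a $4$-cycle colored alternately with $1$ and $2$ and by $b=(1,1,0)$.

Second, connectivity is needed. Take two disjoint $4$-cycles, one colored alternately with $1$ and $3$, and the other with $2$ and $3$. Then $b=(\frac43,\frac43,\frac43)$ is a convex combination of color vectors of perfect matchings, but there is no $(1,1,1)$-matching.

Third, the theorem fails for $k\ge4$ colors, even in bipartite graphs. Take disjoint $4$-cycles $C_1,\dots,C_{k-1}$, with $C_i$ colored alternately with $i$ and $k$. Add a new edge $uv$. In each $C_i$ choose an edge, and join one of its ends to $u$ and the other to $v$. Give all new edges color $k$. This graph is bipartite and matching covered, and has $2n$ vertices with $n=2k-1$. For small $\delta>0$, the vector
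\[
b=\bigl(1+\delta,\dots,1+\delta,\,k-(k-1)\delta\bigr)
\]
is a convex combination of color vectors of perfect matchings, and $|\lfloor b\rfloor|=n-1$. However, a matching with exactly one edge of each color $i<k$ has exactly one edge in each $C_i$ and at most two further edges. Its size is at most $k+1=n-k+2$. So for arbitrary colorings, a loss of $k-2$ edges cannot be avoided.

\subsection{Open problems}
The first open case of Conjecture~\ref{con:main} is still $k=4$. It would follow from our argument if $\F_{n-1}$ were $1$-acyclic for each union of three colors and $2$-acyclic for the whole graph. Such acyclicity fails in general: for a $4$-cycle, $\F_1$ is a $2$-sphere. Further progress will have to make more use of the fact that the color classes are perfect matchings. Even the following weakening of the conjecture would be interesting.

\begin{problem}
Is $f(k)=o(k)$?
\end{problem}

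The last example above suggests a common generalization of our two theorems, which would be best possible for every $k$.

\begin{problem}
Let $G$ be a matching covered graph on $2n$ vertices, colored arbitrarily with $k\ge4$ colors, and let $a\in\NN^k$ with $|a|=n-k+2$. Suppose that for every $i$, the vector $a+(k-2)\e_i$ is a convex combination of color vectors of perfect matchings. Must $G$ contain an $a$-matching?
\end{problem}

\end{document}
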